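# Sharp Asymptotic Results for Penalized Quasi-Likelihood Estimation at Arbitrary Growth Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider penalized quasi-likelihood (PQL) estimation in a generalized linear mixed model with $m$ independent clusters of size about $n$. Ning, Hui and Welsh obtained its limiting distribution conditionally on the random effects when $m=o(n)$, and unconditionally when $m=o(n^2)$. We obtain both distributions at every relative rate of growth of $m$ and $n$. We also allow unpartnered fixed and random effects, non-canonical links with concave log-likelihood, and Poisson or logistic responses with unbounded random effects. The prediction gap and the linear predictor need no growth condition. The fixed effects acquire a bias of order $1/n$, and the two known conditions are necessary for ignoring it unless its leading coefficient vanishes. For canonical links and normal random effects, this coefficient does vanish when the working covariance matrix is *twice* the true one. PQL inference is then correctly centred for $m=o(n^3)$ conditionally and, for between-cluster parameters, for $m=o(n^4)$ unconditionally. No other non-degenerate working matrix enlarges these ranges in general.

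## 1 Introduction

The likelihood of a generalized linear mixed model (GLMM) is an integral over the random effects that is rarely available in closed form. Penalized quasi-likelihood (PQL; Breslow and Clayton, 1993) replaces integration by maximization. It is fast, and it estimates fixed and random effects together. The price is a bias that persists unless the clusters grow (Breslow and Lin, 1995; Bellamy et al., 2005). One therefore wants to know how large the cluster size $n$ must be, relative to the number of clusters $m$, for PQL inference to be valid.

Consistency of PQL as $m,n\to\infty$ was studied by Vonesh et al. (2002) and Hui et al. (2017). The closest work to ours is the distribution theory of Ning, Hui and Welsh (2026), hereafter NHW. Conditionally on the random effects, they proved asymptotic normality when $m/n\to0$. Unconditionally, when $m/n^2\to0$, they found a normal limit for the fixed effects and showed that the error of a predicted random effect, the *prediction gap*, can have a normal scale-mixture limit. They assume a canonical link, weights bounded away from zero and infinity, and that every covariate is *partnered*, that is, has both a fixed and a random coefficient. They leave general unpartnered fixed effects open, and make conjectures about unpartnered random effects and non-canonical links.

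Related results concern other estimators. Jiang et al. (2022) and Maestrini et al. (2024) treat maximum likelihood when $n/m\to0$. Lyu and Welsh (2022) and Gao et al. (2026) treat it without rate conditions in linear and generalized linear random-intercept models, respectively. Without its penalty, PQL is the fixed-effects estimator for panel data. The bias of order $1/n$ of that estimator is well understood when $m/n$ has a finite limit (Hahn and Newey, 2004; Fernández-Val and Lee, 2013; Fernández-Val and Weidner, 2016), and our expansion within a cluster is of the kind used there. Those proofs and that of NHW, however, rely on all cluster effects being estimated consistently at once. For large $m$ this is false, as Theorem 1(a) shows. We instead use the penalty to bound the moments of the contribution from badly estimated clusters.

We obtain three groups of results.

1. We give limit distributions in both regimes, whatever the relative growth of $m$ and $n$. The growth conditions of NHW can be deleted from their theorems on the random effects, the prediction gap and the linear predictor. For the fixed effects, they are exactly the conditions under which a non-vanishing first-order bias can be ignored.
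2. We cover unpartnered fixed effects, and prove the conjecture of NHW on unpartnered random effects. Their conjecture on non-canonical links holds for concave log-likelihoods under a tail condition. Without that condition it can fail, as the complementary log-log link shows.
3. For canonical links and normal random effects, doubling the working covariance matrix removes the first-order bias of all the fixed effects. The ranges $m=o(n)$ and $m=o(n^2)$ become $m=o(n^3)$ and $m=o(n^4)$, and we prove that these are optimal.

The factor two has a precedent in Gaussian denoising. There, half of the Bayes shrinkage reproduces the distribution of the signal to higher order (Hyvärinen, 2024; Beyler and Bach, 2025; Liang, 2025; see also Louis, 1984). Arellano and Bonhomme (2009) characterize bias-reducing priors for *integrated* likelihoods. We are not aware of an earlier result of this kind for the PQL estimator of regression coefficients.

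Section 2 defines the model. Sections 3 and 4 treat the conditional and unconditional regimes, Section 5 the choice of working matrix, and Section 6 the limits of the theory. All proofs are in the supplementary material, which follows the references.

## 2 Generalized Linear Mixed Models

Let $y_{ij}$ be response $j=1,\dots,n_i$ in cluster $i=1,\dots,m$, and put $N=\sum_i n_i$ and $n=N/m$. As in NHW, a dot marks a true value. Clusters are independent. Given a random effect $\dot b_i\in\mathbb R^q$, the responses in cluster $i$ are independent, with densities
$$
\exp\{\ell(y,\dot\eta_{ij})/\dot\phi+c(y,\dot\phi)\},\qquad \ell(y,\eta)=y\vartheta(\eta)-a\{\vartheta(\eta)\}.
$$
The mean is $\mu(\eta)=a'\{\vartheta(\eta)\}$, and the link is canonical if $\vartheta(\eta)=\eta$. Put $w=\mu'\vartheta'$ and $v=\mu''\vartheta'$. For a canonical link, $w=a''$ and $v=a'''$. Writing primes on $\ell$ for derivatives in $\eta$, we have $\ell'=(y-\mu)\vartheta'$. Hence, at the true predictor and given $\dot b_i$,
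$$
E\ell'=0,\quad E\ell'^2=\dot\phi w,\quad E\ell''=-w,\quad E(\ell'\ell'')+\tfrac12\dot\phi E\ell'''=-\tfrac12\dot\phi v. \tag{1}
$$

The linear predictor has the general two-level form
$$
\eta_{ij}=z_{ij}^\top(A_i\alpha+b_i)+u_{ij}^\top\gamma ,
$$
with non-random covariates $z_{ij},u_{ij},A_i$ of fixed dimensions. The fixed effects are $\beta=(\alpha^\top,\gamma^\top)^\top$, and either block may be absent. The between-cluster block $\alpha$ contains partnered effects and effects of cluster-level covariates. The block $\gamma$ contains unpartnered within-cluster effects. A zero row of $A_i$ gives an unpartnered random effect. The model of NHW has $A_i=I$ and no $\gamma$.

Given a working covariance matrix $\hat G$ and dispersion $\hat\phi$, both possibly data-dependent, put $\hat\Lambda=\hat\phi\hat G^{-1}$. The PQL estimator $\hat\theta$ of $\theta=(\beta,b_1,\dots,b_m)$ maximizes
$$
Q(\theta)=\sum_{i,j}\ell(y_{ij},\eta_{ij})-\frac12\sum_i b_i^\top\hat\Lambda b_i .
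$$

In the *conditional regime*, $\dot b_1,\dot b_2,\dots$ is a fixed sequence. In the *unconditional regime*, the $\dot b_i$ are independent and identically distributed with mean zero and positive definite covariance $\dot G$. They are normal only where stated. The symbol $E$ denotes expectation in the regime under discussion. All limits are as $m\to\infty$ and $n=n(m)\to\infty$.

## 3 Conditional on Random Effects

The notation and conditions of this section serve both regimes. A bar denotes an average over clusters, $\bar f=m^{-1}\sum_i f_i$. Let $w_{ij},v_{ij},\ell'_{ij}$ be evaluated at $\dot\eta_{ij}$, and define
$$
H_i=\frac1n\sum_j w_{ij}z_{ij}z_{ij}^\top,\qquad P_i=H_i^{-1}\frac1n\sum_j w_{ij}z_{ij}u_{ij}^\top,\qquad \tilde u_{ij}=u_{ij}-P_i^\top z_{ij},
$$
$$
F_i=\frac1n\sum_j w_{ij}\tilde u_{ij}\tilde u_{ij}^\top,\qquad h_{ij}=z_{ij}^\top H_i^{-1}z_{ij},\qquad \Pi_i=\Pi_i(\Lambda)=\big(\overline{A^\top\Lambda A}\big)^{-1}A_i^\top\Lambda .
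$$
Let $H_i^0$ and $F_i^0$ be $H_i$ and $F_i$ computed with all weights equal to one. The letters $c,C,C_k$ denote positive constants.

**(C1)** The map $\vartheta$ sends $\mathbb R$ into the interior of the natural parameter space, is five times continuously differentiable, and has $\vartheta'>0$. For every possible response $y$, the function $\ell(y,\cdot)$ is concave and $|\ell'|+|\ell''|\le C(1+|y|+|\eta|+|\ell|)^C$.

**(C2)** The covariates are uniformly bounded and $\max_i n_i\le C\min_i n_i$. The eigenvalues of every $H_i^0$, of $\overline{A^\top A}$ and of $\overline{F^0}$ are at least $c$.

**(C3)** There is a function $M$ such that $M_i=M(\dot b_i)\ge1+|\dot b_i|$, $w_{ij}\ge1/M_i$, and
$$|\ell^{(l)}(y,\eta)|\le(1+|y|)M_i\qquad(0\le l\le5,\ |\eta-\dot\eta_{ij}|\le1).$$
For every $k\ge 1$, $E(|y_{ij}|^k\mid\dot b_i)\le C_kM_i^k$ and $m^{-1}\sum_iEM_i^k\le C_k$.

**(C4)** The matrix $\hat\Lambda$ is positive definite, and $\hat\Lambda$ and $\hat\Lambda^{-1}$ are $O_p(1)$.

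**(C5)** Either $\Pi_i$ does not depend on $\Lambda$, or $\hat\Lambda$ converges in probability to a constant matrix $\Lambda_0$.

Condition (C1) covers the normal, Poisson and binomial families with canonical link, the gamma and negative binomial (known shape) families with log link, and the probit and complementary log-log links. Under (C1) and (C2), condition (C3) is automatic for bounded random effects. For the first five models just listed, we may take $M(b)=Ce^{C|b|}$. Then (C3) holds for normal random effects and, by the strong law, for almost every realization of them. Condition (C5) is automatic if $A_i=I$ or $q=1$.

In the setting of NHW, where $c\le a''\le C$, the residuals are uniformly sub-Gaussian and we may take $M(b)=C(1+|b|)^2$. In that setting the bound on $\hat\Lambda^{-1}$ can also be dropped; see the end of Section S3.

The PQL equations force $\overline{\Pi\hat b}=0$. Extending the sum-to-zero reparametrization of NHW, we therefore define $\theta^\dagger=(\beta^\dagger,b_1^\dagger,\dots,b_m^\dagger)$ by
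$$
\alpha^\dagger=\dot\alpha+\overline{\Pi\dot b},\qquad\gamma^\dagger=\dot\gamma,\qquad b_i^\dagger=\dot b_i-A_i\overline{\Pi\dot b}.
$$
It gives the same linear predictors as $\dot\theta$. Next put
$$
g_{ij}=\begin{pmatrix}\Pi_iH_i^{-1}z_{ij}\\ \tilde u_{ij}\end{pmatrix},\qquad
L_i=\begin{pmatrix}\Pi_iH_i^{-1}\\ -P_i^\top\end{pmatrix},\qquad
J=\begin{pmatrix}I&\overline{\Pi P}\\0&\bar F\end{pmatrix},
$$
$$
e_i=H_i^{-1}\frac1n\sum_jz_{ij}\ell'_{ij},\qquad \xi=\frac1N\sum_{i,j}g_{ij}\ell'_{ij}.
$$
The first-order bias coefficient is
$$
B(\Lambda)=-(EJ)^{-1}E\Big\{\frac{\dot\phi}{2N}\sum_{i,j}v_{ij}h_{ij}g_{ij}+\frac1m\sum_iL_i\Lambda b_i^\circ\Big\}, \tag{2}
$$
where $b_i^\circ=b_i^\dagger$ in the conditional regime and $b_i^\circ=\dot b_i$ in the unconditional regime. The first term is the usual incidental parameter bias. The second is due to the penalty.

### 3.1 Main Result for the Conditional Regime

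Everything in this article rests on one expansion.

**Proposition 1.** *Assume (C1)–(C4), in either regime. With probability tending to one, $Q$ has a unique maximizer. There are non-random functions $\Delta$, depending on $m$, with*
$$\Delta(\Lambda)=n^{-1}B(\Lambda)+O(n^{-2}),\qquad B(\Lambda)=O(1),$$
*uniformly on compact sets of positive definite matrices, such that for each fixed $i$,*
$$
\hat\beta=\beta^\dagger+\Delta+J^{-1}\xi+O_p(m^{-1/2}n^{-1}), \tag{3}
$$
$$
\hat b_i=b_i^\dagger+e_i+O_p(n^{-1}+N^{-1/2}). \tag{4}
$$
*The right-hand sides are evaluated at $\Lambda=\hat\Lambda$.*

The point $E\beta^\dagger+\Delta$ is the root of the expected profile score. The remainder in (3) is $o_p(N^{-1/2})$ however large $m$ is.

Let $\Omega=\dot\phi\,J^{-1}\operatorname{bdiag}\big(\overline{\Pi H^{-1}\Pi^\top},\bar F\big)J^{-\top}$. Here and below, covariance matrices that depend on $\Lambda$ are evaluated at $\Lambda_0$, while $\theta^\dagger$ and $\Delta$ are evaluated at $\hat\Lambda$.

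**Theorem 1.** *Assume (C1)–(C5) in the conditional regime.*

*(a) If the $\dot b_i$ are bounded, then $\|\hat\theta-\theta^\dagger\|_\infty=o_p(1)$ when $\log m=o(n)$; for a canonical link this condition is also necessary. If they are unbounded, the conclusion holds when $m=O(n^k)$ for some $k$.*

*(b) For any relative growth of $m$ and $n$, and any fixed $m_0$,*
$$
\Big(N^{1/2}\Omega^{-1/2}(\hat\beta-\beta^\dagger-\Delta),\ \big\{(nH_i/\dot\phi)^{1/2}(\hat b_i-b_i^\dagger)\big\}_{i\le m_0}\Big)\xrightarrow{D}N(0,I).
$$

*(c) The term $\Delta$ can be deleted from (b) if $m/n\to0$. If $\hat\Lambda\xrightarrow{P}\Lambda_0$ and $\liminf|B(\Lambda_0)|>0$, it can be deleted only if $m/n\to0$.*

For $A_i=I$, no $\gamma$, a canonical link and $m/n\to0$, this is Theorem 1 of NHW. Part (b) holds even where part (a) says that uniform consistency fails.

## 4 Unconditional Regime

When the random effects are random, $\overline{\Pi\dot b}$ has order $m^{-1/2}$ and enters the limit laws through $\theta^\dagger$. Before stating them, we show that a tail condition such as (C3) cannot be omitted.

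### 4.1 Non-canonical Links: Counterexample

Consider binary responses with success probability $1-\exp(-e^{\alpha+b_i})$, where $\dot b_i\sim N(0,\sigma^2)$, $n_i=n$, and $\hat\Lambda=\lambda>0$ is constant. All our conditions hold except the moment bound on $M_i$. Put
$$
\kappa_n=E(\dot\alpha+\dot b_1-\log\log n)_+=\exp\big[-\{1+o(1)\}(\log\log n)^2/(2\sigma^2)\big].
$$

**Proposition 2.** *If $m\ge n^s$ for some $s>0$, then with probability tending to one, $\hat\alpha-\dot\alpha\le-\kappa_n/2$ and $\hat b_1-\dot b_1\ge\kappa_n/3$.*

The sequence $\kappa_n$ decays more slowly than any power of $n$. Thus the limit laws of NHW for the fixed effects and the prediction gap fail for this link at every polynomial growth rate, even when $m$ is much smaller than $n$.

### 4.2 Fixed Effects

Let $\Sigma_\alpha=\overline{\Pi\dot G\Pi^\top}$ and $\Sigma_\gamma=\dot\phi(E\bar F)^{-1}$. If $A_i=I$, then $\Sigma_\alpha=\dot G$. Subscripts $\alpha$ and $\gamma$ on $\Delta$ and $B$ denote their two blocks.

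**Theorem 2.** *Assume (C1)–(C5) in the unconditional regime. For any relative growth of $m$ and $n$,*
$$
\Big(m^{1/2}\Sigma_\alpha^{-1/2}(\hat\alpha-\dot\alpha-\Delta_\alpha),\ N^{1/2}\Sigma_\gamma^{-1/2}(\hat\gamma-\dot\gamma-\Delta_\gamma)\Big)\xrightarrow{D}N(0,I).
$$
*The term $\Delta_\alpha$ can be deleted if $m/n^2\to0$, and $\Delta_\gamma$ can be deleted if $m/n\to0$. If $\hat\Lambda\xrightarrow{P}\Lambda_0$, each condition is necessary whenever the corresponding block of $B(\Lambda_0)$ is bounded away from zero.*

Unpartnered within-cluster effects therefore fluctuate on the smaller scale $N^{-1/2}$, and their bias matters sooner.

### 4.3 Estimators of the Random Effects

By (4), $\hat b_i-\dot b_i\xrightarrow{P}0$ for each fixed $i$, with no growth condition. Model diagnostics use all the $\hat b_i$ together, so we also compare empirical averages. Call $f:\mathbb R^q\to\mathbb R$ a *test function* if it has four continuous derivatives, all of polynomial growth. Let $\tilde G=m^{-1}\sum_i\hat b_i\hat b_i^\top$.

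**Theorem 3.** *Assume (C1)–(C4) in the unconditional regime. For any relative growth of $m$ and $n$, and every test function $f$,*
$$
\overline{f(\hat b)}=\overline{f(b^\dagger)}+O_p(n^{-1}+N^{-1/2}).
$$
*In particular, $\tilde G=\dot G+O_p(m^{-1/2}+n^{-1})$.*

### 4.4 Prediction Gap

Write $\operatorname{mixN}(0,K_i)$ for the law of a vector that is $N\{0,K_i(\dot b_i)\}$ given $\dot b_i$, and $*$ for convolution.

**Theorem 4.** *Assume (C1)–(C5) in the unconditional regime, and fix $i$. For any relative growth of $m$ and $n$,*
$$
V_i^{-1/2}(\hat b_i-\dot b_i)\xrightarrow{D}N(0,I),\qquad V_i=\dot\phi(nH_i)^{-1}+m^{-1}A_i\Sigma_\alpha A_i^\top .
$$
*Suppose also that $\dot\phi\,n_i(nH_i)^{-1}\to K_i(\dot b_i)$ almost surely and $A_i\Sigma_\alpha A_i^\top\to\Gamma_i$.*

*(a) If $m/n_i\to\infty$, then $n_i^{1/2}(\hat b_i-\dot b_i)\xrightarrow{D}\operatorname{mixN}(0,K_i)$.*

*(b) If $m/n_i\to\kappa\in(0,\infty)$, then $n_i^{1/2}(\hat b_i-\dot b_i)\xrightarrow{D}\operatorname{mixN}(0,K_i)*N(0,\Gamma_i/\kappa)$.*

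*(c) If $m/n_i\to0$, then $m^{1/2}(\hat b_i-\dot b_i)\xrightarrow{D}N(0,\Gamma_i)$.*

*(d) If a fixed vector $t$ satisfies $t^\top A_i=0$, then $n_i^{1/2}t^\top(\hat b_i-\dot b_i)\xrightarrow{D}\operatorname{mixN}(0,t^\top K_it)$ at every growth rate.*

Parts (a)–(c) extend the three cases found by NHW and remove their condition $m/n^2\to0$. Part (d) proves their conjecture on unpartnered random effects. The first statement shows that normal quantiles are valid in all cases, provided the gap is standardized by the random, cluster-specific matrix $V_i$.

### 4.5 Linear Predictor

**Theorem 5.** *Assume (C1)–(C4) in the unconditional regime, and that the limit $K_i$ exists. For fixed vectors $z,u$, let $\eta=z^\top(A_i\alpha+b_i)+u^\top\gamma$. For any relative growth of $m$ and $n$,*
$$n_i^{1/2}(\hat\eta-\dot\eta)\xrightarrow{D}\operatorname{mixN}(0,z^\top K_iz).$$

The corresponding theorem of NHW requires $n^{1/2}\ll m\ll n^2$.

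## 5 Choice of the Working Covariance Matrix

### 5.1 Doubling the Covariance Matrix

For a canonical link and normal random effects, Gaussian integration by parts combines the two terms of (2). In the unconditional regime,
$$
B(\Lambda)=(EJ)^{-1}E\Big\{\frac1N\sum_{i,j}v_{ij}\,g_{ij}\;z_{ij}^\top H_i^{-1}\big(\Lambda\dot G-\tfrac12\dot\phi I\big)z_{ij}\Big\}. \tag{5}
$$
If $\Lambda=\kappa\dot\phi\dot G^{-1}$, this is proportional to $\kappa-\frac12$. So PQL with the true covariance matrix has first-order bias equal and opposite to the incidental parameter bias, and halving the penalty removes it.

Two examples show that $B$ is not otherwise zero. Take a random intercept of variance $\sigma^2$, $n_i=n$ and $\Lambda=\lambda$.

- For Poisson responses with $\eta_{ij}=\alpha+b_i$, we get $B=(\lambda\sigma^2-\frac12)e^{\sigma^2/2-\dot\alpha}$. The conditional coefficient tends to the same value almost surely.
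- For binary logistic responses with an added covariate $u_{ij}=\pm1$, balanced within clusters, $B_\gamma$ is a constant with the sign of $-(\lambda\sigma^2-\frac12)\dot\gamma$. Indeed, $\sum_jv_{ij}\tilde u_{ij}=-2\sum_jw_{ij}\dot\mu_{ij}\tilde u_{ij}$ is a negative multiple of a weighted covariance of $\dot\mu$ and $u$.

**Theorem 6.** *Assume (C1)–(C3) in the unconditional regime, with a canonical link and $\dot b_i\sim N(0,\dot G)$. Then (5) holds. Suppose further that*
$$
\hat\Lambda=\tfrac12\dot\phi\dot G^{-1}+O_p(m^{-1/2}+n^{-1}). \tag{6}
$$
*Then $\Sigma_\alpha=\big(\overline{A^\top\dot G^{-1}A}\big)^{-1}$, and the following hold.*

*(a) If $m/n^3\to0$, the conditional law given the random effects of the vector in Theorem 1(b), with $\Delta$ deleted, converges weakly to $N(0,I)$ in probability. Also, Theorem 2 holds with $\Delta$ deleted.*

*(b) If $m/n^4\to0$, then $m^{1/2}\Sigma_\alpha^{-1/2}(\hat\alpha-\dot\alpha)\xrightarrow{D}N(0,I)$. Moreover, $\overline{f(\hat b)}=\overline{f(b^\dagger)}+o_p(m^{-1/2})$ for every test function, and $\tilde G=m^{-1}\sum_i\dot b_i\dot b_i^\top+o_p(m^{-1/2})$.*

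When $\dot\phi$ is known, as for Poisson and binomial responses, (6) is easy to achieve. Fit the model once with any fixed working matrix, compute $\tilde G$, and refit with $\hat G=2\tilde G$. Theorem 3 gives (6). The limiting covariances then agree with those of maximum likelihood in the setting of Jiang et al. (2022).

### 5.2 Optimality

**Theorem 7.** *Consider Poisson responses with log link, $n_i=n$ and $\dot b_i\sim N(0,\sigma^2)$. Let $\eta_{ij}=\alpha_1+b_i$ for odd $i$ and $\eta_{ij}=\alpha_2+b_i$ for even $i$, where $\dot\alpha_1\ne\dot\alpha_2$. Let $\hat\Lambda$ be any choice satisfying (C4), possibly depending on the data and on the true parameters.*

*(a) If $N^{1/2}\Omega^{-1/2}(\hat\alpha-\alpha^\dagger)\xrightarrow{D}N(0,I)$, then $m/n^3\to0$.*

*(b) If $m^{1/2}\Sigma_\alpha^{-1/2}(\hat\alpha-\dot\alpha)\xrightarrow{D}N(0,I)$, then $m/n^4\to0$.*

The conditional convergence in Theorem 6(a) implies the hypothesis of (a). Thus neither range in Theorem 6 can be enlarged, even in a two-arm cluster trial with count responses.

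### 5.3 Simulation Evidence

We ran no new simulations, but the effect of doubling is visible in the supplementary results of NHW. Their design has five partnered effects and $\dot G=I$. The table reproduces their mean Frobenius errors for the estimated covariance matrix, with Bernoulli responses and $m=400$.

| Working matrix | $n=25$ | $50$ | $100$ | $200$ | $400$ |
|---|---|---|---|---|---|
| iterated sample covariance | 1.81 | 1.35 | 0.78 | 0.43 | 0.32 |
| $\dot G/2$ | 1.59 | 1.30 | 0.99 | 0.70 | 0.47 |
| $\dot G$ | 1.10 | 0.80 | 0.55 | 0.38 | 0.30 |
| $2\dot G$ | 0.42 | 0.29 | 0.27 | 0.27 | 0.27 |
| $4\dot G$ | 0.80 | 0.65 | 0.46 | 0.34 | 0.30 |

If the random effects were observed, the root mean square error would be $(30/400)^{1/2}\approx0.27$. The doubled matrix is close to this already at $n=50$, in line with Theorem 6(b).

## 6 Discussion

The relative growth of $m$ and $n$ restricts PQL inference only through the centring of population-level parameters. Prediction for an individual cluster needs no restriction. For canonical links and normal random effects, the true covariance matrix is not the best working matrix for centring: twice that matrix gains a factor $n^2$ in the admissible number of clusters.

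We have kept two assumptions of NHW, bounded covariates and comparable cluster sizes, and we do not treat non-concave log-likelihoods. The cancellation in (5) uses both normality and the canonical link, and we do not claim it otherwise. The limit law in the setting of Proposition 2 remains open.

---

# Supplementary Material

By (C4), it suffices to work on the event $\hat\Lambda\in\mathcal L=\{\Lambda:K^{-1}I\le\Lambda\le KI\}$, for an arbitrary fixed $K>1$. On $\mathcal L$, the matrices $\Pi_i$ and their derivatives are uniformly bounded, and $\overline{\Pi A}=I$. By (C3), and the law of large numbers in the unconditional regime, we can fix $K'$ such that $\sup_{\mathcal L}|\overline{\Pi\dot b}|\le K'-1$ with probability tending to one. Put $\delta=\gamma-\dot\gamma$ and
$$
\mathcal T=\{\tau=(\alpha,\delta,\Lambda):\ |\alpha-\dot\alpha|\le K',\ |\delta|\le n^{-1/2},\ \Lambda\in\mathcal L\}.
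$$

Within a cluster, write $\langle f\rangle=n^{-1}\sum_jf_{ij}$. For a quantity $X$ attached to cluster $i$, write $X=\mathcal O(a_n)$ if, for every $k$,
$$
E\big(\sup\nolimits_{\tau\in\mathcal T}|X|^k\mid\dot b_i\big)\le C_kM_i^{C_k}a_n^k,
$$
with constants independent of $i$, $j$ and $m$. By the Minkowski and Hölder inequalities, $\mathcal O$ obeys the usual rules for sums and products. By (C3), an average over clusters of $\mathcal O(a_n)$ terms is $O(a_n)$ in every $L^k$, uniformly on $\mathcal T$. Since $1/M_i\le w_{ij}\le CM_i^2$, the matrices $H_i,H_i^{-1},P_i,F_i$ are $\mathcal O(1)$. By (1), so is $v_{ij}$.

We use the Marcinkiewicz–Zygmund inequality in the form
$$
E\Big|\sum_{j=1}^lX_j\Big|^k\le C_kl^{k/2-1}\sum_{j=1}^lE|X_j|^k\qquad(k\ge2), \tag{S1}
$$
for independent centred $X_j$. A *centred average* is an expression $\langle X\rangle$ whose terms are $\mathcal O(1)$, do not depend on $\tau$, and are independent with mean zero given $\dot b_i$. By (S1), it is $\mathcal O(n^{-1/2})$. Examples are $e_i$ and $s_i=\langle\tilde u\ell'\rangle$.

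## S1 Proofs for Consistency

Let $r_i=\dot b_i-A_i(\alpha-\dot\alpha)$. For given $\tau$, the objective is maximized over $b_i$ at $r_i+d_i$, where $d_i=d_i(\tau)$ is the unique maximizer of the strongly concave function
$$
Q_i(d)=\big\langle\ell(y,\dot\eta+z^\top d+u^\top\delta)\big\rangle-\frac1{2n}(r_i+d)^\top\Lambda(r_i+d).
$$
Put $T_i=\langle u\,\ell'(y,\dot\eta+z^\top d_i+u^\top\delta)\rangle$. By the implicit function theorem, $d_i$ and $T_i$ are continuously differentiable in $\tau$. Define the remainders
$$
R_{i1}=d_i-e_i+P_i\delta,\qquad R_{i2}=T_i-s_i+F_i\delta .
$$
The next lemma is proved in Section S3. It does not use the bound on $m^{-1}\sum_iEM_i^k$.

**Lemma 1.** *Assume (C1)–(C3).*

*(a) The remainders $R_{i1},R_{i2}$ are $\mathcal O(n^{-1})$. In particular, $d_i=\mathcal O(n^{-1/2})$.*

*(b) Their derivatives in $\alpha$ and $\Lambda$ are $\mathcal O(n^{-1})$, and their derivatives in $\delta$ are $\mathcal O(n^{-1/2})$.*

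*(c) Uniformly over $|\delta|\le C/n$, for any fixed $C$,*
$$
E(R_{i1}\mid\dot b_i)=-n^{-1}H_i^{-1}\big(\tfrac12\dot\phi\langle vhz\rangle+\Lambda r_i\big)+\mathcal O(n^{-2}),
$$
$$
E(R_{i2}\mid\dot b_i)=-n^{-1}\big(\tfrac12\dot\phi\langle vh\tilde u\rangle-P_i^\top\Lambda r_i\big)+\mathcal O(n^{-2}).
$$
*In the same range, $E(d_id_i^\top\mid\dot b_i)=\dot\phi(nH_i)^{-1}+\mathcal O(n^{-2})$ and $E(d_i^{\otimes3}\mid\dot b_i)=\mathcal O(n^{-2})$.*

*(d) If the random effects are bounded, then for each $\epsilon>0$ there are $c,C$ such that $P(\sup_{\mathcal T}|d_i|>\epsilon)\le Ce^{-cn}$ for all $i$.*

**Lemma 2.** *Let $f_i$ be a continuously differentiable random function, determined by cluster $i$, on a fixed compact convex subset of $\mathbb R^D$ with non-empty interior. If $\sup(|f_i|+|\nabla f_i|)=\mathcal O(1)$, then $\sup|\bar f-E\bar f|=O_p(m^{-1/2})$.*

*Proof.* For $k>\max(D,2)$, the Sobolev embedding theorem (Adams and Fournier, 2003, Theorem 4.12) gives $\sup|f|^k\le C\int(|f|^k+|\nabla f|^k)$. Apply this to $f=\bar f-E\bar f$ and take expectations. By (S1) and (C3), the expected integrand is $O(m^{-k/2})$. ∎

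### S1.1 Proof of Proposition 1

We first bound $J^{-1}$. Since $x^\top F_ix=\min_t\langle w(x^\top u-t^\top z)^2\rangle$, we have $F_i\ge F_i^0/M_i$. Also $H_i^{-1}\ge cM_i^{-2}I$, and $\overline{\Pi A}=I$ implies $\overline{\Pi\Pi^\top}\ge cI$. For numbers $0\le a_i\le C$, the Cauchy–Schwarz inequality gives $\bar a^2\le C\,\overline{a/M^2}\;\overline{M^2}$. Taking $a_i=x^\top F_i^0x$ and $a_i=|\Pi_i^\top x|^2$ for a unit vector $x$, we obtain
$$
\bar F\ge cI/\overline{M^2},\qquad\overline{\Pi H^{-1}\Pi^\top}\ge cI/\overline{M^2}. \tag{S2}
$$
Hence $J^{-1}=O_p(1)$ and, by Jensen's inequality, $(EJ)^{-1}=O(1)$, uniformly on $\mathcal L$.

After maximizing over the $b_i$, the stationarity equations for $\beta$ are $\overline{\Pi(r+d)}=0$ and $\bar T=0$. Let $R$ be the vector with blocks $m^{-1}\sum_i\Pi_iR_{i1}$ and $m^{-1}\sum_iR_{i2}$. The equations become
$$
J(\beta-\beta^\dagger)=\xi+R(\beta,\Lambda). \tag{S3}
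$$
Put $\rho=ER$. In the variables $(\alpha,n^{1/2}\delta,\Lambda)$, the set $\mathcal T$ is fixed, and the summands of $nR$ and their gradients are $\mathcal O(1)$ by Lemma 1. Lemma 2 gives
$$
\sup_{\mathcal T}|R-\rho|=O_p(m^{-1/2}n^{-1}). \tag{S4}
$$
It also gives, uniformly on $\mathcal L$,
$$
\xi=O_p(N^{-1/2}),\qquad J-EJ=O_p(m^{-1/2}),\qquad\alpha^\dagger-E\alpha^\dagger=O_p(m^{-1/2}). \tag{S5}
$$

By Lemma 1, $R=O_p(n^{-1})$ on $\mathcal T$, and its Lipschitz constant in $\beta$ is $O_p(n^{-1/2})$. Note that $N^{-1/2}+n^{-1}=o(n^{-1/2})$. So, with probability tending to one and for all $\Lambda\in\mathcal L$, the map $\beta\mapsto\beta^\dagger+J^{-1}(\xi+R)$ is a contraction of the $\beta$-section of $\mathcal T$ into its interior. Thus (S3) has exactly one solution in that section. By concavity it gives a global maximizer of $Q$. The set of maximizers is convex and this one is isolated, so it is unique.

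In the same way, for large $m$ the equation
$$
(EJ)\Delta=\rho(E\beta^\dagger+\Delta,\Lambda) \tag{S6}
$$
has a unique solution in $|\Delta|\le n^{-1/2}$, and this solution is $O(n^{-1})$. This defines $\Delta$ independently of $K$ and $K'$; we set $\Delta=0$ where there is no unique solution. At $\beta=E\beta^\dagger+\Delta$ we have $\delta=O(n^{-1})$ and $r_i=b_i^\circ+O(n^{-1})$. Lemma 1(c) therefore gives $\Delta=n^{-1}B+O(n^{-2})$. From (2), $B$ is bounded and Lipschitz on $\mathcal L$, uniformly in $m$.

Now set $\Lambda=\hat\Lambda$ and $x=\hat\beta-\beta^\dagger-\Delta$. Subtracting (S6) from (S3) yields
$$
Jx=\xi+(R-\rho)(\hat\beta)+\{\rho(\hat\beta)-\rho(E\beta^\dagger+\Delta)\}-(J-EJ)\Delta .
$$
By Lemma 1(b), the term in braces is at most $Cn^{-1/2}|x|+Cn^{-1}|\alpha^\dagger-E\alpha^\dagger|$ in norm. With (S4) and (S5),
$$x=J^{-1}\xi+O_p(m^{-1/2}n^{-1})+O_p(n^{-1/2})|x|.$$
Hence $x=O_p(N^{-1/2})$, and (3) follows. Finally,
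$$
\hat b_i-b_i^\dagger=d_i-A_i(\hat\alpha-\alpha^\dagger), \tag{S7}
$$
and Lemma 1(a) with (3) gives (4). ∎

### S1.2 Proof of Theorem 1(a)

By (3) and (S7), sufficiency amounts to $\max_i\sup_{\mathcal T}|d_i|=o_p(1)$. For bounded random effects and $\log m=o(n)$, this follows from Lemma 1(d) and a union bound. In general, $E\max_i\sup_{\mathcal T}|d_i|^k\le C_kmn^{-k/2}$ for every $k$, which covers polynomial growth.

For necessity, take a canonical link and bounded random effects. Let $X_i=n^{-1}\sum_jz_{ij1}(y_{ij}-\dot\mu_{ij})$, where $z_{ij1}$ is the first coordinate of $z_{ij}$. Uniform consistency implies $\max_{i,j}|\hat\eta_{ij}-\dot\eta_{ij}|=o_p(1)$. The equations $\langle z(y-\hat\mu)\rangle=\hat\Lambda\hat b_i/n$ then give $\max_i|X_i|=o_p(1)$.

Let $P'$ be the law of cluster $i$ when the first coordinate of $\dot b_i$ is increased by $\epsilon\in(0,1)$. Under $P'$, the variable $X_i$ has mean at least $2c\epsilon$ and variance $O(1/n)$. So $P'(X_i>c\epsilon)\ge1/2$ for large $n$. Also $\mathrm{KL}(P'\|P)\le Cn\epsilon^2$. For any event $\mathcal E$, the data processing inequality gives $P'(\mathcal E)\log\{1/P(\mathcal E)\}\le\mathrm{KL}(P'\|P)+\log2$. Therefore
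$$P(X_i>c\epsilon)\ge\tfrac14e^{-2Cn\epsilon^2}.$$
If $\log m\ge c'n$ along a subsequence, choose $\epsilon$ with $2C\epsilon^2<c'$. By independence, $P(\max_iX_i>c\epsilon)\to1$ along it, a contradiction. ∎

## S2 Proofs of Distributional Results

The entries of $\Pi_i(\Lambda)$ are linear combinations of the entries of $A_i$. The coefficients do not depend on $i$ and are uniformly Lipschitz on $\mathcal L$. Under (C5), replacing $\hat\Lambda$ by $\Lambda_0$ therefore changes $\xi$ by $o_p(N^{-1/2})$ and $J$ by $o_p(1)$. In the unconditional regime it changes $\overline{\Pi\dot b}$ by $o_p(m^{-1/2})$. We may thus treat $\Pi_i$ as non-random in these terms.

### S2.1 Proof of Theorem 1(b) and (c)

By (1), given $\dot b_i$, the vector $n^{1/2}(e_i,s_i)$ has mean zero and covariance $\dot\phi\operatorname{bdiag}(H_i^{-1},F_i)$. Its third absolute moment is at most $CM_i^C$. Also
$$N^{1/2}\xi=m^{-1/2}\sum_in^{1/2}(\Pi_ie_i,\,s_i).$$
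By (S2) and (C3), the eigenvalues of $\Omega$ are bounded away from zero and infinity. Lyapunov's theorem gives $N^{1/2}\Omega^{-1/2}J^{-1}\xi\xrightarrow{D}N(0,I)$. Applied within cluster $i$, it gives $(nH_i/\dot\phi)^{1/2}e_i\xrightarrow{D}N(0,I)$.

Deleting the first $m_0$ clusters changes $N^{1/2}\xi$ by $o_p(1)$ and makes these $m_0+1$ vectors independent. Part (b) now follows from (3) and (4).

For (c), note that $N^{1/2}\Delta=(m/n)^{1/2}\{B(\hat\Lambda)+O_p(n^{-1})\}$. This tends to zero if $m/n\to0$. Otherwise, pass to a subsequence along which $m/n$ has a limit in $(0,\infty]$, $\Omega$ converges, and $B(\Lambda_0)$ has a non-zero limit. Along it, deleting $\Delta$ either shifts the limit law or destroys tightness. ∎

### S2.2 Proof of Proposition 2

A maximizer exists once the data contain both a zero and a one. Put
$$t=\log\log n,\qquad\epsilon=(\log n)^{-1/2},\qquad\varrho=e^{-t^3},\qquad\alpha_n=\dot\alpha-\kappa_n/2.$$
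Consider one cluster at $\alpha=\alpha_n$, and let $\hat\pi$ be its proportion of zeros. The derivative of its objective at the linear predictor $\eta=\log x$ has the sign of
$$
e^{-x}-\hat\pi-\lambda(\eta-\alpha_n)\frac{1-e^{-x}}{nx}. \tag{S8}
$$
At $\eta=t+\epsilon$ we have $e^{-x}\le n^{-1}e^{-\sqrt{\log n}}$, so (S8) is negative for large $n$. Hence $d\le t+\epsilon-\dot\eta$, whatever the data.

Suppose $-t^2\le\dot\eta\le t-\epsilon$, and put $x_0=e^{\dot\eta}$ and $\pi=e^{-x_0}$. Then $n\pi\ge e^{\sqrt{\log n}/2}$ and $e^{-t^2-t^3}\le x_0\varrho\le1$. At $\eta=\dot\eta+\varrho$ we have $e^{-x}\le\pi(1-x_0\varrho/2)$. The last term of (S8) is then at most $Ct^2/n\le\pi x_0\varrho/4$ in absolute value. Thus $d>\varrho$ forces $\hat\pi<\pi-\pi x_0\varrho/4$. By Chebyshev's inequality, this has conditional probability at most $16/(n\pi x_0^2\varrho^2)\le\varrho$ for large $n$. Also $P(\dot\eta<-t^2)\le\varrho$.

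It follows that
$$
d\le D:=\varrho+(t+\epsilon-\dot\eta)\,1\{\dot\eta>t-\epsilon\text{ or }d>\varrho\},
$$
where $ED^2=O(t^2)$ and, by Cauchy–Schwarz,
$$
ED\le\varrho+O(t\varrho^{1/2})+2\epsilon P(\dot\eta>t-\epsilon)-\kappa_n .
$$
Mills' ratio and $\epsilon t\to0$ give $P(\dot\eta>t-\epsilon)=O(t\kappa_n)$. Hence $ED\le-\{1-o(1)\}\kappa_n$. Since $tm^{-1/2}=o(\kappa_n)$,
$$
m^{-1}\sum_i\hat b_i(\alpha_n)=\kappa_n/2+m^{-1}\sum_i(\dot b_i+d_i)\le-\kappa_n/2+o_p(\kappa_n).
$$

Each $\lambda\hat b_i(\alpha)$ is the derivative of a concave profile objective, so it is non-increasing in $\alpha$. As $\sum_i\hat b_i(\hat\alpha)=0$, we get $\hat\alpha\le\alpha_n$ with probability tending to one. Then $\hat b_1\ge\hat b_1(\alpha_n)=\dot b_1+\kappa_n/2+d_1$, and $d_1=O_p(n^{-1/2})=o_p(\kappa_n)$ by Lemma 1(a). ∎

### S2.3 Proof of Theorems 2, 4 and 5

By Proposition 1 and (S5),
$$
\hat\alpha-\dot\alpha-\Delta_\alpha=\overline{\Pi\dot b}+o_p(m^{-1/2}),\qquad
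\hat\gamma-\dot\gamma-\Delta_\gamma=(E\bar F)^{-1}\bar s+o_p(N^{-1/2}).
$$
The vectors $(\Pi_i\dot b_i,n^{1/2}s_i)$ are independent and centred, with bounded third moments. Their two blocks are uncorrelated because $E(s_i\mid\dot b_i)=0$. Lyapunov's theorem gives the limit in Theorem 2. The statements on deleting $\Delta$ follow as in Section S2.1, using also $m^{1/2}\Delta_\alpha=(m/n^2)^{1/2}\{B_\alpha(\hat\Lambda)+O_p(n^{-1})\}$.

For Theorem 4, equation (4) gives
$$
\hat b_i-\dot b_i=e_i-A_i\overline{\Pi(\hat\Lambda)\dot b}+o_p(n^{-1/2}). \tag{S9}
$$
Deleting cluster $i$ from $\overline{\Pi\dot b}$ changes it by $O_p(1/m)$ and makes it independent of that cluster. So, conditionally on $\dot b_i$,
$$
Z=\big((nH_i/\dot\phi)^{1/2}e_i,\ m^{1/2}\Sigma_\alpha^{-1/2}\overline{\Pi\dot b}\big)\xrightarrow{D}N(0,I).
$$
The right side of (S9) equals $U\{Z+o_p(1)\}+o_p(n^{-1/2})$, where
$$U=\big[(\dot\phi/n)^{1/2}H_i^{-1/2},\ -m^{-1/2}A_i\Sigma_\alpha^{1/2}\big].$$
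The matrix $U$ is a function of $\dot b_i$, and $UU^\top=V_i$. Thus $V_i^{-1/2}U$ has orthonormal rows, and $V_i^{-1/2}UZ$ is asymptotically standard normal given $\dot b_i$. By dominated convergence, the same holds unconditionally. Since $V_i^{-1/2}=O_p(n^{1/2})$, the first claim follows.

Parts (a)–(c) follow in the same way from the limits of $n_iV_i$ and $mV_i$. In (d), multiplying (S9) by $t^\top$ removes the second term.

For Theorem 5, use $A_i\alpha^\dagger+b_i^\dagger=A_i\dot\alpha+\dot b_i$. Then (3) and (4) give $\hat\eta-\dot\eta=z^\top e_i+o_p(n^{-1/2})$, and we apply the conditional limit of $e_i$. ∎

### S2.4 Proof of Theorem 3

Let $\Phi(\beta,\Lambda)=m^{-1}\sum_i\{f(r_i+d_i)-f(r_i)\}$. By Lemma 1, its summands and their derivatives in $\alpha$ and $\Lambda$ are $\mathcal O(n^{-1/2})$. Their derivatives in $\gamma$ are $\mathcal O(1)$. By (3), $\hat\beta-\beta^\dagger=O_p(|\Delta|+N^{-1/2})$, and $\alpha^\dagger-\dot\alpha=O_p(m^{-1/2})$. Since $r_i=b_i^\dagger$ at $\alpha=\alpha^\dagger$, the mean value theorem gives
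$$
\overline{f(\hat b)}-\overline{f(b^\dagger)}=\Phi(\dot\beta,\hat\Lambda)+O_p(|\Delta|+N^{-1/2}).
$$
By Lemma 2, $\Phi(\dot\beta,\cdot)$ differs from its mean by $O_p(N^{-1/2})$, uniformly on $\mathcal L$. To find that mean, expand $f$ to third order about $\dot b_i$ and apply Lemma 1(c). We obtain
$$
\overline{f(\hat b)}-\overline{f(b^\dagger)}=n^{-1}B_f(\hat\Lambda)+O_p(|\Delta|+n^{-2}+N^{-1/2}), \tag{S10}
$$
where
$$
B_f(\Lambda)=\frac1m\sum_iE\Big[\tfrac12\dot\phi\operatorname{tr}\{H_i^{-1}\nabla^2f(\dot b_i)\}-\nabla f(\dot b_i)^\top H_i^{-1}\big(\tfrac12\dot\phi\langle vhz\rangle+\Lambda\dot b_i\big)\Big].
$$
As $B_f=O(1)$ and $\Delta=O_p(n^{-1})$, the first claim follows.

Both $\overline{\Pi\dot b}$ and $\overline{A\otimes\dot b}$ are $O_p(m^{-1/2})$, so
$$
\overline{b^\dagger b^{\dagger\top}}=\overline{\dot b\dot b^\top}+O_p(m^{-1}). \tag{S11}
$$
Taking $f$ quadratic gives the claim about $\tilde G$. ∎

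### S2.5 Proof of Theorem 6

We use the identity of Stein (1981): if $b\sim N(0,\dot G)$, $\psi$ is continuously differentiable, and $\psi(b)b$ and $\nabla\psi(b)$ are integrable, then $E\{\psi(b)b\}=\dot G\,E\nabla\psi(b)$. Below, integrability follows from (C3).

For a canonical link, $w'=v$. Let $\partial_k$ denote differentiation in the $k$th coordinate of $\dot b_i$, and let $z_k$ be the $k$th coordinate of $z$. Then
$$
\partial_kH_i^{-1}=-H_i^{-1}\langle vz_kzz^\top\rangle H_i^{-1},\qquad\partial_kP_i=H_i^{-1}\langle vz_kz\tilde u^\top\rangle .
$$
Hence $\partial_kL_i=-\langle vz_k\,gz^\top\rangle H_i^{-1}$. Stein's identity gives
$$
E(L_i\Lambda\dot b_i)=\sum_kE(\partial_kL_i)\,(\Lambda\dot G)_{\cdot k}=-E\big\langle v\,g\,z^\top H_i^{-1}\Lambda\dot Gz\big\rangle .
$$
Substitution in (2) proves (5).

The formula for $\partial_kH_i^{-1}$ also shows that the expression in square brackets in $B_f$ equals
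$$\tfrac12\dot\phi\operatorname{div}(H_i^{-1}\nabla f)-\dot b_i^\top\Lambda H_i^{-1}\nabla f.$$
By Stein's identity again,
$$
B_f(\Lambda)=\frac1m\sum_iE\big\{\dot b_i^\top(\tfrac12\dot\phi\dot G^{-1}-\Lambda)H_i^{-1}\nabla f(\dot b_i)\big\}.
$$

Under (6), conditions (C4) and (C5) hold with $\Lambda_0=\frac12\dot\phi\dot G^{-1}$, which gives the stated $\Sigma_\alpha$. Both $B(\hat\Lambda)$ and $B_f(\hat\Lambda)$ are $O_p(m^{-1/2}+n^{-1})$. Thus $\Delta=O_p(n^{-2}+m^{-1/2}n^{-1})$, and (3) and (S10) become
$$
\hat\beta=\beta^\dagger+J^{-1}\xi+O_p(n^{-2})+o_p(N^{-1/2}),\qquad
\overline{f(\hat b)}=\overline{f(b^\dagger)}+O_p(n^{-2}+N^{-1/2}).
$$

If $m/n^4\to0$, then $n^{-2}=o(m^{-1/2})$, and (b) follows from Theorem 2 and (S11).

If $m/n^3\to0$, then $n^{-2}=o(N^{-1/2})$, so $\Delta$ can be deleted from Theorem 2. Moreover, the vector in (a) differs by $o_p(1)$ from the standardized linear terms treated in Section S2.1. By the strong law, the conditional form of (C3) holds for almost every sequence of random effects. So those terms are conditionally asymptotically $N(0,I)$, almost surely. The conditional probability that the $o_p(1)$ difference exceeds any fixed level tends to zero in probability, by Markov's inequality. This proves (a). ∎

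### S2.6 Proof of Theorem 7

Write $\Lambda=\lambda$. In one cluster put $\epsilon=1/(n\dot\mu)$ and $X=\epsilon(\sum_jy_j-n\dot\mu-\lambda r)$. The stationarity equation is $e^d=1+X-\lambda\epsilon d$. Both $X$ and $d$ are $\mathcal O(n^{-1/2})$, so the indicator of $|X|+\lambda\epsilon|d|>1/2$ is $\mathcal O(n^{-k})$ for every $k$. Expanding the logarithm gives
$$
d=X-\tfrac12X^2+\tfrac13X^3-\tfrac14X^4-\lambda\epsilon\big(X-\tfrac32X^2\big)+\mathcal O(n^{-5/2}).
$$
Up to $\mathcal O(n^{-3})$, the first four conditional moments of $X$ are
$$-\lambda r\epsilon,\qquad\epsilon+\lambda^2r^2\epsilon^2,\qquad(1-3\lambda r)\epsilon^2,\qquad3\epsilon^2.$$
Therefore
$$
E(d\mid\dot b)=-(\lambda r+\tfrac12)\epsilon+\big(\lambda^2r-\tfrac12\lambda^2r^2-\lambda r+\tfrac32\lambda-\tfrac5{12}\big)\epsilon^2+\mathcal O(n^{-5/2}).
$$

Here $J=I$, and (S6) says that $\Delta_l=Ed$ for a cluster in arm $l=1,2$, with $r=\dot b-\Delta_l$. Using $E\{e^{-k\dot b}\psi(\dot b)\}=e^{k^2\sigma^2/2}E\psi(\dot b-k\sigma^2)$, we find, uniformly on $\mathcal L$,
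$$
\Delta_l=\frac{e^{\sigma^2/2-\dot\alpha_l}}{n}\big(\lambda\sigma^2-\tfrac12\big)+\frac{e^{2\sigma^2-2\dot\alpha_l}}{n^2}\,p(\lambda)+O\big(|\Delta_l|/n+n^{-5/2}\big), \tag{S12}
$$
where
$$p(\lambda)=-\tfrac52\lambda^2\sigma^2-2\lambda^2\sigma^4+2\lambda\sigma^2+\tfrac32\lambda-\tfrac5{12}.$$
At $\lambda_*=1/(2\sigma^2)$ this equals $\frac1{12}+\frac1{8\sigma^2}>0$.

In case (a), let $\nu=N^{1/2}$ and $W=\nu(\hat\alpha-\alpha^\dagger)$. In case (b), let $\nu=m^{1/2}$ and $W=\nu(\hat\alpha-\dot\alpha)$. In this model $\Omega$ converges almost surely, and $\Sigma_\alpha$ converges, to constant positive definite matrices. By (3) and Sections S2.1 and S2.3, $W-\nu\Delta$ has a centred normal limit. By hypothesis, $W$ has the same limit.

If the conclusion fails, then $\nu\ge cn^2$ along a subsequence. Along it, tightness gives $\Delta=O_p(n^{-2})$, and (S12) forces $\hat\Lambda\xrightarrow{P}\lambda_*$. Let $t=(e^{\dot\alpha_1},-e^{\dot\alpha_2})^\top$. The terms of order $1/n$ in (S12) cancel exactly in $t^\top\Delta$, so
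$$
n^2t^\top\Delta\xrightarrow{P}e^{2\sigma^2}(e^{-\dot\alpha_1}-e^{-\dot\alpha_2})\,p(\lambda_*)\ne0 .
$$
Along a further subsequence, $\nu t^\top\Delta$ tends in probability to a non-zero constant or to $\pm\infty$. Then $t^\top W$ and $t^\top(W-\nu\Delta)$ cannot have the same limit, a contradiction. ∎

## S3 Remainder Term in the Taylor Expansion

We prove Lemma 1. Drop the index $i$, and put $\zeta_j=z_j^\top d+u_j^\top\delta$. Derivatives of $\ell$ are evaluated at $\dot\eta_j$, and a hat denotes evaluation at $\dot\eta_j+\zeta_j$, with $d$ the maximizer.

**Step 1: localization.** Fix $c$ with $H\ge(c/M)I$. Let $n^{-1/2}\le\varrho\le\varrho_0$, where the constant $\varrho_0$ is so small that $|d|\le\varrho$ implies $|\zeta_j|\le1$. With $Y=1+\langle|y|\rangle$, define
$$
\epsilon_1=\big|\langle(\ell''+w)zz^\top\rangle\big|+CMY\varrho,\qquad\epsilon_2=|\langle z\ell'\rangle|+CMYn^{-1/2}.
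$$
By (C3), for all $\tau\in\mathcal T$ we have $|\nabla Q_i(0)|\le\epsilon_2$, and $-\nabla^2Q_i\ge H-\epsilon_1I$ on the ball $|d|\le\varrho$. Consider the event
$$\mathcal G(\varrho)=\{\epsilon_1\le c/(2M),\ \epsilon_2<c\varrho/(2M)\}.$$
On it, $d^\top\nabla Q_i(d)\le\epsilon_2|d|-c|d|^2/(2M)$ throughout the ball. This is negative on the boundary, so by concavity the maximizer satisfies
$$
|d|\le2M\epsilon_2/c<\varrho. \tag{S13}
$$

If the random effects are bounded, we may take $M$ constant. The natural parameters then lie in a compact subset of the interior of their domain, so the responses are uniformly sub-exponential. For small fixed $\varrho$, Bernstein's inequality gives $P\{\mathcal G(\varrho)^c\}\le Ce^{-c'n}$, with $c'>0$ depending on $\varrho$. This proves (d).

From now on let $\mathcal G=\mathcal G(n^{-1/4})$. Then $\epsilon_1$ and $n^{1/4}\epsilon_2$ are $\mathcal O(n^{-1/4})$. So for every $k$,
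$$
1_{\mathcal G^c}\le(2M\epsilon_1/c)^{4k}+(2Mn^{1/4}\epsilon_2/c)^{4k}=\mathcal O(n^{-k}). \tag{S14}
$$

**Step 2: the exceptional event.** The penalty makes $Q_i$ strongly concave with modulus $1/(Kn)$. So, on every event, $|d|\le Kn\epsilon_2=\mathcal O(n^{1/2})$. Concavity gives the upper bound $\hat\ell_j\le|\ell_j|+|\ell_j'\zeta_j|=\mathcal O(n^{1/2})$. Optimality gives the lower bound $\sum_j\hat\ell_j\ge nQ_i(0)$, where $Q_i(0)=\mathcal O(1)$. Together these imply $\hat\ell_j=\mathcal O(n^{3/2})$. By (C1), $\hat\ell_j'$ and $\hat\ell_j''$ are $\mathcal O(n^C)$ for a fixed $C$.

The maximizer solves
$$
\langle z\hat\ell'\rangle=n^{-1}\Lambda(r+d). \tag{S15}
$$
Put $\hat H=-\langle\hat\ell''zz^\top\rangle+\Lambda/n$, $\hat H_{zu}=-\langle\hat\ell''zu^\top\rangle$ and $\hat H_{uu}=-\langle\hat\ell''uu^\top\rangle$. If $\partial$ is the derivative in any coordinate of $\tau$, then
$$
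\hat H\,\partial d=-\hat H_{zu}\,\partial\delta+n^{-1}\{\Lambda A\,\partial\alpha-(\partial\Lambda)(r+d)\},\qquad
\partial T=-\hat H_{zu}^\top\,\partial d-\hat H_{uu}\,\partial\delta. \tag{S16}
$$
Since $|\hat H^{-1}|\le Kn$, the quantities $d$, $T$ and their first derivatives are $\mathcal O(n^C)$ for a fixed $C$. By (S14), their products with $1_{\mathcal G^c}$ are $\mathcal O(n^{-k})$ for every $k$. The same holds for all the approximating terms below. It therefore suffices to establish each expansion on $\mathcal G$.

**Step 3: proof of (a) and (b).** On $\mathcal G$, (S13) gives $d=\mathcal O(n^{-1/2})$ and $\zeta_j=\mathcal O(n^{-1/2})$. Moreover $|\zeta_j|\le1$ and $|\hat H^{-1}|\le2M/c$. Up to errors $\mathcal O(n^{-1/2})$, we then have
$$\hat H^{-1}=H^{-1},\qquad\hat H_{zu}=HP,\qquad\hat H_{uu}=F+P^\top HP.$$
Substituting in (S16) proves (b).

By Taylor's theorem, $\hat\ell_j'=\ell_j'-w_j\zeta_j+\omega_j$, where
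$$
\omega_j=(\ell_j''+w_j)\zeta_j+\tfrac12\ell_j'''\zeta_j^2+\tfrac16\ell_j^{(4)}\zeta_j^3+\mathcal O(n^{-2}).
$$
Use (S15), $u=\tilde u+P^\top z$, $\langle w\tilde uz^\top\rangle=0$ and $\langle w\tilde uu^\top\rangle=F$. This gives the exact identities
$$
R_1=H^{-1}\{\langle z\omega\rangle-n^{-1}\Lambda(r+d)\},\qquad R_2=\langle\tilde u\omega\rangle+n^{-1}P^\top\Lambda(r+d). \tag{S17}
$$
Write $\chi=(d,\delta)$, and split each derivative of $\ell$ into its conditional mean and a centred part. Each of $\langle z\omega\rangle$ and $\langle\tilde u\omega\rangle$ takes the form
$$
S_1[\chi]+(W_2+S_2)[\chi,\chi]+W_3[\chi,\chi,\chi]+\mathcal O(n^{-2}). \tag{S18}
$$
Here the coefficients of the multilinear maps $S_1,S_2$ are centred averages, and those of $W_2,W_3$ are $\mathcal O(1)$ functions of $\dot b$. Since $\chi=\mathcal O(n^{-1/2})$, expression (S18) is $\mathcal O(n^{-1})$. This proves (a).

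**Step 4: proof of (c).** Let $|\delta|\le C/n$. A *form of degree $k$* is a finite sum of terms
$$n^{-a}\times(\text{an }\mathcal O(1)\text{ function of }\dot b\text{ and }\tau)\times(\text{a product of }l\text{ centred averages}),$$
where $a,l$ are non-negative integers with $2a+l=k$. Such a form is $\mathcal O(n^{-k/2})$. For example, $e$ has degree 1 and $\delta$ has degree 2.

A form of degree 3 has conditional mean $\mathcal O(n^{-2})$. Indeed, a term with $(a,l)=(1,1)$ has mean zero. In a product of three centred averages, only the $n_i$ terms with equal indices contribute, each with the factor $n^{-3}$.

By (a), $\chi=(e,0)+\mathcal O(n^{-1})$. Substituting in (S17) and (S18) gives $R_l=R_l^*+\mathcal O(n^{-3/2})$ for $l=1,2$. Here $R_l^*$ is the form of degree 2 obtained from (S17) on replacing $r+d$ by $r$, and $\omega_j$ by
$$
\omega_j^*=(\ell_j''+w_j)z_j^\top e+\tfrac12E(\ell_j'''\mid\dot b)(z_j^\top e)^2 .
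$$
Consequently
$$
d=e+(R_1^*-P\delta)+\mathcal O(n^{-3/2}), \tag{S19}
$$
and the term in parentheses has degree 2. Substituting (S19) in (S17) and (S18) shows that $R_l-R_l^*$ is a form of degree 3 plus $\mathcal O(n^{-2})$. Hence $E(R_l\mid\dot b)=E(R_l^*\mid\dot b)+\mathcal O(n^{-2})$. By conditional independence and (1),
$$
E(\omega_j^*\mid\dot b)=\frac{h_j}{n}\Big\{E(\ell_j'\ell_j''\mid\dot b)+\tfrac12\dot\phi E(\ell_j'''\mid\dot b)\Big\}=-\frac{\dot\phi\,v_jh_j}{2n},
$$
which gives the two means in (c).

Finally, by (S19), each of $dd^\top-ee^\top$ and $d^{\otimes3}$ is a form of degree 3 plus $\mathcal O(n^{-2})$. Since $E(ee^\top\mid\dot b)=\dot\phi(nH)^{-1}$, the remaining claims in (c) follow. ∎

*Remark.* The lower bound on $\Lambda$ was used only to control $\Pi_i$ and to obtain strong concavity in Step 2. Suppose $A_i=I$ and $-\ell''\ge c$, as in NHW. Then $\Pi_i=I$, and $Q_i$ is strongly concave without the penalty. The proofs of Proposition 1 and Theorems 1–5 then apply with $\mathcal L=\{0\le\Lambda\le KI\}$, so $\hat\Lambda$ need only be positive definite and $O_p(1)$.
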